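\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Disc}{Dis}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\title{The choice--memory tradeoff in reducing discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By rejecting a small fraction of a stream of uniform points in $[0,1)^d$, one can lower the discrepancy of the first $n$ retained points from order $\sqrt n$ to a power of $\log n$. The strategy of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas does so with more than $n$ counters. We determine what is possible with $M$ bits of memory. For $M$ up to $n/\log^{O(1)}n$, the least expected discrepancy is, up to constant factors,
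\[
\sqrt{n/M}\,(\log M)^{d-1/2}\sqrt{\log\log M}\quad(d\ge2),\qquad\qquad \sqrt{(n/M)\log M}\quad(d=1).
\]
In particular, polylogarithmic discrepancy requires nearly linear memory. The upper bound is attained by a $(1+\beta)$-thinning strategy, for any $\beta>0$. The lower bound holds for every strategy that selects among a bounded number of samples per step. When the number $k$ of samples per step may grow and $kM\le n$, we show that the optimum is $\sqrt{n/(Mk^{1/d})}$ up to logarithmic factors.
\end{abstract}

\section{Introduction}

For points $Z^n=(Z_1,\dots,Z_n)$ in $[0,1)^d$, put
\[
\Disc(Z^n)=\sup_R\Big|\#\{t\le n: Z_t\in R\}-n|R|\Big|,
\]
where $R$ ranges over the boxes $\prod_i[a_i,b_i)\subseteq[0,1)^d$ and $|R|$ is the volume. Independent uniform points have expected discrepancy of order $\sqrt n$. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR} showed that very little control over the sample changes this. In \emph{$(1+\beta)$-thinning}, an overseer inspects a uniform point and rejects it with a probability of his choosing, at most $\beta$. A rejected point is replaced by a fresh one, which must be kept. Their Haar strategy achieves discrepancy $O(\log^{2d+1}n)$, and Ezeunala, Jha and Jiang \cite{EJJ} have improved the exponent to $d+1$.

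The gain has a cost. Monte Carlo sampling needs no memory, whereas the strategy of \cite{DFGR} maintains a table whose size is of order $n$ times a power of $\log n$. We ask how much of the power of thinning remains when the overseer cannot keep such a table.

Suppose that he carries only $M$ bits from one step to the next. We do not limit his computation within a step, and he knows both $n$ and the current time. Let $\Delta^\beta(n,M)$ be the infimum of $\E\Disc(Z^n)$ over such $(1+\beta)$-thinning strategies. Let $\Delta_k(n,M)$ be the infimum when, instead, he sees $k$ uniform points at each step and selects any one of them. Formal definitions are in Section~\ref{sec:prelim}. Our main result gives the order of both quantities in every dimension.

\begin{thm}\label{thm:main}
Fix $d\ge1$, $\beta\in(0,1]$ and $k\ge2$, and let
\[
\Phi(n,M)=\sqrt{\frac nM}\cdot
\begin{cases}
\sqrt{\log M}, & d=1,\\
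(\log M)^{d-1/2}\sqrt{\log\log M}, & d\ge2.
\end{cases}
\]
There are $c,C>0$, depending only on $d,\beta,k$, such that whenever $16\le M\le n/\log^{4d+7}n$,
\[
c\,\Phi(n,M)\le \Delta_k(n,M)\le\Delta^\beta(n,M)\le C\,\Phi(n,M).
\]
\end{thm}

The strategy that attains the upper bound does not depend on $n$, and it uses the time only modulo a number of $O(\log M)$ bits. Thus a finite automaton that rarely rejects is within a constant factor of the best $k$-choice strategy with a clock and a known horizon.

One may hope to make up for a small memory with many choices. Our second result gives the rate of exchange.

\begin{thm}\label{thm:k}
Fix $d\ge1$. There are $c,C>0$, depending only on $d$, such that for all $n,k\ge2$ and $M\ge1$,
\[
\Delta_k(n,M)\ge \frac{c}{\log n}\sqrt{\frac{n}{Mk^{1/d}}}.
\]
If $kM\le n$, then also
\[
\Delta_k(n,M)\le C\log^{C}n\,\sqrt{\frac{n}{Mk^{1/d}}}.
\]
\end{thm}

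It follows that with polylogarithmically many choices, polylogarithmic discrepancy is attainable exactly when $M\ge n/\log^{O(1)}n$. At the other extreme, $n^{o(1)}$ choices and $n^{o(1)}$ bits leave the Monte Carlo exponent $1/2$ unchanged.

Here is how the formula in Theorem~\ref{thm:main} arises. Controlling the $K\asymp2^\ell\ell^{d-1}$ Haar coefficients of order at most $\ell$ leaves an error of order $\sqrt{n/K}\,(\log K)^{d-1/2}$. For $d\ge2$, the coefficients of the top order come in about $\ell^{d-1}$ shapes, which compete for the same rejections. Each therefore wanders over a range polynomial in $\ell$ and takes about $\log\ell$ bits to store, so $K\asymp M/\log\log M$. For $d=1$ there is a single shape of each order, and a bounded number of bits per coefficient suffices on average. The main work is to show that no other use of the memory does better.

Some questions are left open. For $M>n/\log^{4d+7}n$ we obtain the optimum only up to logarithmic factors. For $d\ge2$ and $kM>n$ we have no matching upper bound in Theorem~\ref{thm:k}. We do not settle the conjecture of \cite{DFGR} on their greedy-Haar strategy.

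\section{Related Work}

\subsection{Thinning with unrestricted memory}
Work since \cite{DFGR} has concentrated on the power of the logarithm and on more general inputs. Besides \cite{EJJ}, Smirnov and Vershynin \cite{SV} treat two samples from an unknown distribution, with memory $O(n\log^dn)$. Lei \cite{Lei} proves a sharp lower bound of order $\log^{d-1/2}n$ in Tusn\'ady's problem for $d\ge2$ and applies it to online two-sample thinning; see also Wei \cite{Wei} and Wengiel \cite{Wengiel}. The related problem of signing vectors online is studied in \cite{BJSS,ALS,KRR}. We know of no earlier lower bound on the memory needed to thin a stream to low discrepancy.

\subsection{Choice and memory}
Our model is a geometric version of that of Alon, Gurel-Gurevich and Lubetzky \cite{AGL}, who allocate $n$ balls to $n$ bins with $k$ choices and $M$ bits. They show that the possibility of a bounded maximal load is governed by the product $kM$. Further lower bounds are due to Benjamini and Makarychev \cite{BM}. By Theorem~\ref{thm:k}, the same product governs discrepancy on the interval, while in dimension $d$ it is replaced by $k^{1/d}M$.

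\subsection{Sources of the methods}
The voting rule in Section~\ref{sec:upper} is that of \cite{DFGR}. We add unequal weights, restarts, and a joint moment bound that allows the counters to be compressed. The rate $K^{-1/2}(\log K)^{d-1/2}$ is the optimal rate of $K$-term series approximation of the Brownian sheet in the uniform norm, found by K\"uhn and Linde \cite{KL}. Theorem~\ref{thm:main} can be read as an analogue for adaptive, nonlinear strategies; their result is not used in the proof. Charging the memory separately for each dyadic time scale is in the spirit of the lower bound of Braverman, Garg and Woodruff \cite{BGW} for the coin problem. Testing a random sum against a Riesz product goes back to Salem and Zygmund, and Riesz products were brought to discrepancy theory by Hal\'asz \cite{Halasz}. The upper bound in Theorem~\ref{thm:k} uses classical jittered sampling.

\section{Preliminaries}\label{sec:prelim}

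We write $\log$ for the logarithm to base $2$. Entropy $\Ent$ and mutual information $I$ use the natural logarithm $\ln$. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. Constants $c,C$ may change from line to line. They may depend on $d,\beta,k$, except in Section~\ref{sec:k}, where they depend only on $d$.

\subsection{Strategies with bounded memory}
A \emph{$k$-choice strategy with $M$ bits} has states $S_t\in\{0,1\}^M$, with $S_0$ fixed. At step $t$ it receives $k$ fresh independent uniform points and a fresh independent random seed. It selects one of the points as $Z_t$ and computes $S_t$, both measurably in terms of $t$, $S_{t-1}$, the points and the seed. Let $\F_t=\sigma(Z_s,S_s:s\le t)$. The lower bounds use only two properties:
\begin{enumerate}
\item[(P1)] the law of $(Z_t,S_t)$ given $\F_{t-1}$ depends only on $t$ and $S_{t-1}$;
\item[(P2)] the law of $Z_t$ given $\F_{t-1}$ has density at most $k$.
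\end{enumerate}
The second holds because $Z_t$ can lie in a set only if one of the $k$ points does.

A \emph{$(1+\beta)$-thinning strategy with $M$ bits} is the special case with $k=2$ in which the first point $x$ is selected with a probability $f_t(S_{t-1},x)\ge1-\beta$, regardless of the second. Hence $\Delta_k\le\Delta^\beta$. As observed in \cite{DFGR}, any probability density $\lambda$ with $|\lambda-1|\le\beta/2$ can be produced in one step. Indeed, $f=\lambda-\beta/2$ rejects with total probability $\beta/2$, so the output has density $f+\beta/2=\lambda$.

\subsection{Resampling between states}
A \emph{window} is an integer interval $w=(a,b]\subseteq(0,n]$. Its \emph{end states} are $S_a$ and $S_b$.

\begin{lemma}\label{lem:resample}
Given disjoint windows, there is a process $(Z'_t,S'_t)$ with the law of $(Z_t,S_t)$ that has the same end states and the following property. Given the two end states of a window, the primed trajectory in that window is independent of the unprimed process and has the same conditional law as the unprimed trajectory there. Moreover, if $\mu_w=\sum_{t\in w}(\delta_{Z_t}-\delta_{Z'_t})$ and $\epsilon_w$ are independent uniform signs, independent of both processes, then
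\begin{equation}\label{eq:sym}
\E\sup_R\Big|\sum_w\epsilon_w\mu_w(R)\Big|\le2\,\E\Disc(Z^n).
\end{equation}
\end{lemma}
\begin{proof}
Condition on all the end states. By (P1), the trajectories in the different windows and the trajectory outside them are independent, and the law in each window depends only on its own end states. Resample each window independently and copy the rest. Exchanging the two trajectories in any set of windows preserves the joint law. So $\sum_w\epsilon_w\mu_w$ has the law of $\sum_{t\le n}(\delta_{Z_t}-\delta_{Z'_t})$, which gives \eqref{eq:sym}.
\end{proof}

\subsection{Standard inequalities}
Let $p\ge2$. For martingale differences $\zeta_t$ in a Hilbert space, Burkholder's inequality gives
\begin{equation}\label{eq:burk}
\Big\|\sum_t\zeta_t\Big\|_p\le p\Big(\sum_t\|\zeta_t\|_p^2\Big)^{1/2}.
\end{equation}
If the $\zeta_t$ are real, bounded by $b$, and their conditional variances sum to at most $v$, then Freedman's inequality gives
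\begin{equation}\label{eq:freed}
\Big\|\sum_t\zeta_t\Big\|_p\le C\big(\sqrt{pv}+pb\big).
\end{equation}
For fixed vectors $g_w$ in a normed space, the Kahane--Khintchine inequality reads
\begin{equation}\label{eq:kahane}
\Big(\E\Big\|\sum_w\epsilon_wg_w\Big\|^2\Big)^{1/2}\le\sqrt2\;\E\Big\|\sum_w\epsilon_wg_w\Big\|.
\end{equation}
Finally, for bounded $f$, the variational formula for relative entropy gives
\begin{equation}\label{eq:DV}
\E f(X,Y)\le I(X;Y\mid S)+\E\ln\Theta(S,Y),\qquad \Theta(s,y)=\E\big[e^{f(X,y)}\mid S=s\big].
\end{equation}

\section{Haar Functions and a Trigonometric Kernel}

\subsection{Haar functions}
On $[0,1)$, the Haar function of order $0$ is the constant $1$. A Haar function of order $r\ge1$ equals $1$ on the left half and $-1$ on the right half of a dyadic interval of length $2^{1-r}$, and vanishes elsewhere. A Haar function $H$ on $[0,1)^d$ is a product of $d$ such functions. The vector $r$ of their orders is its \emph{shape}, and $|r|=\sum_ir_i$ is its \emph{order}. Distinct Haar functions are orthogonal.

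There are at most $(j+1)^{d-1}$ shapes of order $j$. The supports of the functions of one such shape tile the cube and have a common volume $v_H\in[2^{-j},2^{d-j}]$. For an anchored box $[0,x)=\prod_i[0,x_i)$ we have
\[
\ind_{[0,x)}=\sum_Hc_H(x)H,\qquad c_H(x)=\frac1{v_H}\int_{[0,x)}H.
\]
Here $|c_H|\le1$, and for each $x$ at most one coefficient of each shape is nonzero. If $H$ has order $j$, then $c_H$ is affine in each variable on every cell of the grid of mesh $2^{-j}$. If $x$ is a vertex of the grid of mesh $2^{-h}$, only orders up to $dh$ appear.

Write $D(x)=\#\{t\le n:Z_t\in[0,x)\}-n\prod_ix_i$. By inclusion--exclusion, and by placing each anchored box between two grid boxes,
\begin{equation}\label{eq:grid}
\Disc(Z^n)\le2^d\Big(d+\max_{x\in2^{-h}\mathbb Z^d\cap[0,1]^d}|D(x)|\Big),\qquad h=\lceil\log n\rceil.
\end{equation}

\subsection{The kernel}
For $\ell\ge2$ let
\[
\Xi=\Big\{\xi\in\{1,2,\dots\}^d:\ \sum_i\lfloor\log\xi_i\rfloor=\ell\Big\},\qquad K=|\Xi|=2^\ell\binom{\ell+d-1}{d-1}.
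\]
Put $e_\xi(z)=e^{2\pi \mathrm i\,\xi\cdot z}$ and $\kappa=\sum_{\xi\in\Xi}e_\xi$, so that $|\kappa|\le K$ and $\int|\kappa|^2=K$. Define
\[
J=1\quad\text{if }d=1,\qquad\qquad J=\lceil\tfrac12\log\ell\rceil\quad\text{if }d\ge2.
\]
This will be the number of time scales available to the lower bound. The next lemma is where the cases $d=1$ and $d\ge2$ differ.

\begin{lemma}\label{lem:kernel}
For each $b\ge1$ there is $C=C(d,b)$ such that, for all large $\ell$ and $0\le\theta\le b2^{J+1}/K$,
\[
\int|\kappa|^2e^{\theta|\kappa|}\le CK.
\]
\end{lemma}
\begin{proof}
For $d=1$ we have $\theta|\kappa|\le4b$, which suffices. Let $d\ge2$. For almost every $z$, define integers $a_i\ge0$ by $2^{-a_i-2}<\operatorname{dist}(z_i,\mathbb Z)\le2^{-a_i-1}$, and put $s=(|a|-\ell)_+$. Summing geometric series,
\[
|\kappa(z)|\le\sum_{|r|=\ell}\prod_i\min(2^{r_i},2^{a_i+1})\le2^{\ell+d}\sum_{|r|=\ell}2^{-\sum_i(r_i-a_i)_+}.
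\]
If $|r|=\ell$ and $\sum_i(r_i-a_i)_+=u$, then $\sum_i|r_i-a_i|\le2u+s$. There are at most $(4u+2s+1)^{d-1}$ such $r$, and so
\[
|\kappa(z)|\le C2^\ell(s+1)^{d-1}.
\]
Therefore $|\kappa|/K\le\min\{1,C((s+1)/\ell)^{d-1}\}\le C(s+1)/\ell$. As $\theta K\le4b\sqrt\ell$, we get $\theta|\kappa|\le(s+1)/2$ for large $\ell$. For $s\ge1$, the set where $|a|=\ell+s$ has volume at most $C(\ell+s)^{d-1}2^{-\ell-s}$. Since $e^{1/2}<2$,
\[
\int|\kappa|^2e^{\theta|\kappa|}\le e^{1/2}K+C2^\ell\sum_{s\ge1}(s+1)^{2d}(\ell+s)^{d-1}e^{s/2}2^{-s}\le CK.\qedhere
\]
\end{proof}

\section{The compressed Haar strategy}\label{sec:upper}

The upper bounds in both theorems come from the following statement.

\begin{propos}\label{prop:upper}
Let $\ell\ge0$ and $p\ge\max(\ell,2)$ be integers. There is a $(1+\beta)$-thinning strategy with at most
\begin{equation}\label{eq:bits}
C\,2^\ell(\ell+1)^{d-1}\big(1+(d-1)\log(\ell+1)\big)+Cp^{d+2}
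\end{equation}
bits, and with none if $\ell=0$, such that for every $n\ge1$ we have $\E D(x)=0$ for all $x$ and
\[
\|\Disc(Z^n)\|_p\le C\sqrt{n2^{-\ell}(\ell+1)^{d-1}p}+C(p+\log n)^{2d+3}.
\]
\end{propos}

Divide time into \emph{epochs} of length $T=2^\ell p^{4d+6}$. For each Haar function $H$ of order $j\in[1,\ell]$, let $X_H$ be the sum of $H$ over the points retained so far in the current epoch, and let
\[
\theta_H=\theta_j=\frac{\beta}{4(\ell+1)^{d-1}(\ell-j+1)^2}.
\]
The next point is drawn with density
\begin{equation}\label{eq:density}
\lambda=1-\sum_H\theta_H\sgn(X_H)H.
\end{equation}
This is possible because $|\lambda-1|\le\frac\beta4\sum_{i\ge1}i^{-2}<\beta/2$.

The counters are stored in a fixed order, an integer $x$ being written in a prefix-free code of length $2\lfloor\log(1+|x|)\rfloor+2$. If their total length would exceed the budget fixed below, the epoch \emph{fails}: the overseer sets a flag and keeps every point until the epoch ends. The counters and the flag are reset at the start of each epoch.

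\subsection{Concentration of the counters}

\begin{lemma}\label{lem:product}
Run \eqref{eq:density} from zero counters, with no budget. For any set $A$ of Haar functions of one shape, of order $j\in[1,\ell]$, we have at all times
\[
\E\exp\Big(\frac{\theta_j}3\sum_{H\in A}|X_H|\Big)\le4^{|A|}.
\]
\end{lemma}
\begin{proof}
Write $\theta=\theta_j$ and $a=\theta/3$, and let $v$ be the common support volume. Given the past, $X_H$ moves by $\pm1$ with total probability at most $3v/2$. By orthogonality its mean increment is $\int\lambda H=-\theta v\sgn X_H$. The mean increment of $\cosh(aX_H)$ is thus at most
\[
\tfrac32v(\cosh a-1)\cosh(aX_H)-\theta v\sinh(a)\sinh(a|X_H|)\le\gamma\big(2-\cosh(aX_H)\big),\qquad\gamma=\frac{v\theta^2}6.
\]
Here we used $\cosh a-1\le a^2$, $\sinh a\ge a$ and $\sinh|u|\ge\cosh u-1$.

Let $m_t(A)=\E\prod_{H\in A}\cosh(aX_H)$ at time $t$. The supports are disjoint, so at most one factor changes in a step. Hence
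\[
m_{t+1}(A)\le(1-\gamma|A|)\,m_t(A)+2\gamma\sum_{H\in A}m_t(A\setminus\{H\}).
\]
Since $\gamma|A|\le1$ and $m_0=1$, induction on $t$ gives $m_t(A)\le2^{|A|}$ for all $A$. Now use $e^{|u|}\le2\cosh u$.
\end{proof}

\subsection{Realizing the strategy}
A shape of order $j$ has at most $2^j$ counters. By Lemma~\ref{lem:product}, at any given time they satisfy
\[
\sum_H|X_H|\le\frac3{\theta_j}(2^{j+1}+p^2)
\]
with probability at least $1-e^{-p^2}$. On this event, concavity of the logarithm bounds their total code length by
\[
2^{j+1}\Big(1+\log\Big(1+2^{-j}\sum_H|X_H|\Big)\Big)\le2^{j+1}\log(14/\theta_j)+3p^2.
\]
We take as the budget the sum of the right side over all shapes of orders $1,\dots,\ell$. Together with the flag, this is bounded by \eqref{eq:bits}. A union bound over times and shapes gives
\begin{equation}\label{eq:fail}
\Prob(\text{a given epoch fails})\le T(\ell+1)^de^{-p^2}.
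\end{equation}

\subsection{Proof of Proposition~\ref{prop:upper} and of the upper bound in Theorem~\ref{thm:main}}
For a grid point $x$ as in \eqref{eq:grid} we have
\[
D(x)=\sum_{j=1}^{dh}D_j(x),\qquad D_j(x)=\sum_{H\text{ of order }j}c_H(x)\sum_{t\le n}H(Z_t).
\]

Flipping a fixed binary digit of one coordinate permutes the Haar functions of each shape, up to signs. The rule \eqref{eq:density} and the failure rule commute with such a flip, so the law of the output is invariant under it. It follows that every $Z_t$ is uniform. In particular $\E D(x)=0$ for all $x$.

\emph{Orders $j\le\ell$.} The sum of $H$ over an epoch, or over an initial part of one, has mean zero. By Lemma~\ref{lem:product} with $A=\{H\}$ and by \eqref{eq:fail}, its $L^p$ norm is at most
\[
Cp/\theta_H+T\big(T(\ell+1)^de^{-p^2}\big)^{1/p}\le Cp^{d+2},
\]
where we used $T\le Ce^p$. Epochs are independent, so \eqref{eq:burk} gives $\|\sum_{t\le n}H(Z_t)\|_p\le Cp^{d+3}\sqrt{n/T+1}$. There are at most $C^p$ functions $H$ of order at most $\ell$, so the same bound holds for the maximum over them. Summing over at most $(\ell+1)^d$ shapes,
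\[
\Big\|\sup_x\sum_{1\le j\le\ell}|D_j(x)|\Big\|_p\le Cp^{2d+3}\sqrt{n/T+1}\le C\sqrt{n2^{-\ell}}+Cp^{2d+3}.
\]

\emph{Orders $j>\ell$.} The density of each point, given the past, is orthogonal to all Haar functions of order $j$. So $D_j(x)$ is a martingale in $n$. Its increments are at most $(j+1)^{d-1}$ and have conditional variance at most $\frac32\sum_Hc_H(x)^2v_H\le C2^{-j}j^{d-1}$. The supremum of $|D_j|$ is attained at one of the $(2^j+1)^d$ vertices of the grid of mesh $2^{-j}$. Applying \eqref{eq:freed} with exponent $p+j$, we obtain
\[
\Big\|\sup_x|D_j(x)|\Big\|_p\le C\sqrt{n2^{-j}j^{d-1}(p+j)}+Cj^{d-1}(p+j).
\]
Summing over $\ell<j\le dh$ and using \eqref{eq:grid} proves the proposition.

For Theorem~\ref{thm:main} with $M$ large, take $p=\ell$, with $\ell$ maximal such that \eqref{eq:bits} is at most $M$. Then $\ell\asymp\log M$ and $\sqrt{n2^{-\ell}\ell^d}\le C\Phi(n,M)$. The term $\log^{2d+3}n$ is at most $\sqrt{n/M}$ in the stated range. For bounded $M$, take $\ell=0$ and $p=2$. \qed

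\section{The lower bound}\label{sec:lower}

Fix a $k$-choice strategy with $M$ bits. We first find windows in which the middle state says little about the final state. We then show that the end states of such a window leave much of its fluctuation undetermined. Finally, we add up these fluctuations in the uniform norm.

Put $b=8(1+\ln k)$, and let $\eps\in(0,1)$ be a small constant, depending on $d$ and $k$, that is fixed in Lemma~\ref{lem:window}. Since $\Delta_k$ is nonincreasing in $M$ and $\Disc\ge1$, we may assume that $M$ and $n$ are large. Let $\ell$ be minimal with $KJ\ge4M/\eps$. Then
\begin{equation}\label{eq:param}
KJ\asymp M,\qquad\ell\asymp\log M,\qquad K\le Cn/\log^{11}n\le n/4.
\end{equation}

\subsection{Choosing the time scale}
Call a window $(a,a+2\tau]$ \emph{good} if $I(S_{a+\tau};S_{a+2\tau}\mid S_a)\le\eps K$.

\begin{lemma}\label{lem:scale}
There are an integer $\tau\in[\eps K2^{-J-1},\eps K]$ and $N\ge n/(4\tau)$ disjoint windows of length $2\tau$, at least half of which are good.
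\end{lemma}
\begin{proof}
Let $\tau_j=2^j\lfloor\eps K2^{-J}\rfloor$. For $K\le t\le n$ and $0\le j<J$, the Markov property of the states gives
\[
I_j(t):=I(S_{t-\tau_j};S_t\mid S_{t-\tau_{j+1}})=\Ent(S_t\mid S_{t-\tau_{j+1}})-\Ent(S_t\mid S_{t-\tau_j}).
\]
The sum over $j$ telescopes and is at most $\Ent(S_t)\le M$. So for some $j$ we have $\sum_tI_j(t)\le nM/J$. Put $\tau=\tau_j\le K/2$. On some residue class modulo $2\tau$, the sum of $I_j(t)$ is at most $nM/(2\tau J)$. This class has $N\ge n/(4\tau)$ members in $[K,n]$, and we use the windows $(t-2\tau,t]$ ending at them. The average of $I_j(t)$ over these windows is at most $2M/J\le\eps K/2$, and Markov's inequality finishes the proof.
\end{proof}

Apply Lemma~\ref{lem:resample} to these windows.

\subsection{What the end states do not determine}
Let $\varphi(z)=(e_\xi(z))_{\xi\in\Xi}\in\mathbb C^K$. We use the real inner product on $\mathbb C^K$, so that $\langle\varphi(z),\varphi(x)\rangle=\re\kappa(z-x)$ and $|\varphi|^2=K$. Put $m_t=\E[\varphi(Z_t)\mid\F_{t-1}]$, which is a function of $S_{t-1}$. By (P2) and Bessel's inequality, $|m_t|^2\le k$. For a window $w$ define
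\[
Y_w=\sum_{t\in w}\varphi(Z_t),\qquad\hY_w=\sum_{t\in w}\big(\varphi(Z_t)-m_t\big),
\]
and define $Y'_w,\hY'_w$ in the same way from the primed trajectory. The summands of $\hY_w$ are martingale differences of norm at most $2\sqrt K$, with second moments in $[K-k,K]$. Hence
\begin{equation}\label{eq:Ybounds}
|Y_w-\hY_w|\le2\tau\sqrt k,\qquad\|\hY_w\|_2\le\sqrt{2\tau K},\qquad\|\hY_w\|_4+\|Y_w\|_4\le C\sqrt{\tau K},
\end{equation}
the last bound by \eqref{eq:burk} and $\tau\le K$.

\begin{lemma}\label{lem:window}
If $\eps$ is small enough, then
\[
\sum_w\E\langle Y_w-Y'_w,\hY_w\rangle\ge\frac{N\tau K}{128}.
\]
\end{lemma}
\begin{proof}
Let $w=(a,a+2\tau]$ be good, and drop it from the notation. Let $X=\sum_{a<t\le a+\tau}\varphi(Z_t)$ be the sum over its first half. We show that $X$ is strongly correlated with $\hY$ and only weakly with $\hY'$.

By orthogonality of martingale differences and \eqref{eq:Ybounds},
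\begin{equation}\label{eq:true}
\E\langle X,\hY\rangle\ge\tau(K-k)-\tau\sqrt k\sqrt{2\tau K}\ge\tfrac34\tau K
\end{equation}
for small $\eps$ and large $K$.

Put $\theta=b\eps/\tau$, so that $\theta\le b2^{J+1}/K$. Any bounded random variable $U$ satisfies
\[
\ln\E e^{U-\E U}\le\E(e^U-1-U)\le\E\big[U^2e^{|U|}\big].
\]
Apply this conditionally at each step to $U=\theta\re\kappa(Z_t-x)$. By (P2) and Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:mgf}
\E\exp\big(\theta\langle\varphi(x),\hY\rangle\big)\le\exp(C_1\tau\theta^2K)\qquad\text{for every }x,
\end{equation}
where $C_1$ depends on $d,k$ but not on $\eps$. The same holds for $\hY'$, which has the same law. For a fixed vector $y$, applying (P2) at each of $\tau$ steps gives
\[
\Theta(s,y):=\E\big[e^{\theta\langle X,y\rangle}\mid S_a=s\big]\le\Big(k\int e^{\theta\langle\varphi(x),y\rangle}dx\Big)^\tau.
\]
By Jensen's inequality and \eqref{eq:mgf}, $\E\ln\Theta(S_a,\hY')\le\tau\ln k+C_1\tau^2\theta^2K$.

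Given $S_a$, the variables $X,\ S_{a+\tau},\ S_{a+2\tau},\ \hY'$ form a Markov chain. As $w$ is good, data processing gives $I(X;\hY'\mid S_a)\le\eps K$. So \eqref{eq:DV} yields
\[
\theta\,\E\langle X,\hY'\rangle\le\eps K+\eps K\ln k+C_1b^2\eps^2K.
\]
Dividing by $\theta$ and recalling the value of $b$, we get, for small $\eps$,
\begin{equation}\label{eq:fake}
\E\langle X,\hY'\rangle\le\big(\tfrac18+C_1b\eps\big)\tau K\le\tfrac14\tau K.
\end{equation}

By \eqref{eq:true} and \eqref{eq:fake}, $\E\langle X,\hY-\hY'\rangle\ge\tau K/2$. Also $\|X\|_2\le\sqrt{\tau K}+\tau\sqrt k\le2\sqrt{\tau K}$. By Cauchy--Schwarz, every good window satisfies $\E|\hY-\hY'|^2\ge\tau K/16$.

In any window, good or not, the pair $(\hY,\hY')$ is exchangeable. Together with \eqref{eq:Ybounds}, this gives
\[
\E\langle Y-Y',\hY\rangle\ge\E\langle\hY-\hY',\hY\rangle-4\tau\sqrt k\sqrt{2\tau K}\ge\tfrac12\E|\hY-\hY'|^2-4\sqrt{2k\eps}\,\tau K.
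\]
At least half of the windows are good, so the lemma follows once $4\sqrt{2k\eps}\le1/128$.
\end{proof}

\subsection{Test functions}
Let $\psi(u)=\frac12-\{u\}$, where $\{u\}$ is the fractional part, and let $\Psi(x)=\prod_i\psi(x_i)$. Put
\[
g_w(x)=\int\Psi(x-z)\,d\mu_w(z),\qquad G=\sum_w\epsilon_wg_w.
\]
For $x,z\in[0,1)$ we have $\psi(x-z)=(\frac12-x)+\int_0^1\ind\{z\ge u\}\,du-\ind\{z>x\}$. As a function of $z$, this is a mixture of indicators of intervals, with total absolute weight less than $3$. So \eqref{eq:sym} gives
\begin{equation}\label{eq:G}
\E\sup_x|G(x)|\le2\cdot3^d\,\E\Disc(Z^n).
\end{equation}

We test $g_w$ against
\[
h_w(x)=\frac1{\sqrt{\tau K}}\sum_{t\in w}\Big(\chi(Z_t-x)-\E[\chi(Z_t-x)\mid\F_{t-1}]\Big),\qquad
\chi=2^{-\ell}\re\sum_{\xi\in\Xi}\Big(\prod_{j=1}^d2\pi\mathrm i\,\xi_j\Big)e_\xi.
\]
The Fourier coefficients of $\chi$ are bounded by a constant, so $|\chi|\le CK$ and $\int\chi^2\le CK$. The Fourier coefficient of $\psi$ at $\xi\ne0$ is $1/(2\pi\mathrm i\,\xi)$, and therefore
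\[
\int\Psi(x-z)\chi(z'-x)\,dx=2^{-\ell}\langle\varphi(z),\varphi(z')\rangle.
\]
It follows that $\int g_wh_w=2^{-\ell}(\tau K)^{-1/2}\langle Y_w-Y_w',\hY_w\rangle$. Put $\sigma=2^{-\ell}\sqrt{\tau K}$ and $A=\sum_w\int g_wh_w$. By Lemma~\ref{lem:window} and \eqref{eq:Ybounds},
\begin{equation}\label{eq:A}
\E A\ge N\sigma/128,\qquad\|A\|_2\le CN\sigma.
\end{equation}

The next lemma says that the vectors $(h_w(x))_w$ at different points $x$ are nearly orthogonal. Write $\Gamma(x,y)=\sum_wh_w(x)h_w(y)$.

\begin{lemma}\label{lem:orth}
There are a constant $\delta\in(0,1)$ and an $\F_n$-measurable random set $\cX\subseteq[0,1)^d$ such that, with $\eta=\delta\sqrt{\ell/N}$, we have $\eta|h_w|\le1$ on $\cX$ for every $w$, and
\[
\E|\cX^c|\le n^{-8},\qquad\qquad\E\iint_{\cX^2}e^{\eta^2\Gamma(x,y)}\,dx\,dy\le9.
\]
\end{lemma}
\begin{proof}
Let $V(x,y)=\sum_w\E[h_w(x)h_w(y)\mid\F_{a_w}]$, where $a_w$ is the left end of $w$. It equals $(\tau K)^{-1}$ times a sum of $2\tau N$ conditional expectations of the kernels
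\[
(x,y)\mapsto\operatorname{Cov}\big(\chi(Z_t-x),\chi(Z_t-y)\mid\F_{t-1}\big).
\]
Each such kernel is positive semidefinite, and by (P2) it is bounded by $CK$. Its quadratic form at $f\in L^2$ is at most $k\int|f*\chi|^2\le C\int f^2$. Thus it has trace at most $CK$ and operator norm at most $C$, so its Hilbert--Schmidt norm is at most $C\sqrt K$. Consequently
\begin{equation}\label{eq:V}
|V|\le C_2N,\qquad\iint V^2\le CN^2/K.
\end{equation}

Let $p=\lceil\log n\rceil\ge\ell$. The martingale $h_w(x)$ has total conditional variance at most $C$ and increments at most $C\sqrt{K/\tau}\le C\sqrt\ell$. So $\|h_w(x)\|_{2p}\le Cp^{3/2}$ by \eqref{eq:freed}. Applying \eqref{eq:burk} across the windows gives $\|\Gamma(x,y)-V(x,y)\|_p\le Cp^4\sqrt N$. By \eqref{eq:param}, $N\ge cp^{11}$. For large $n$, Markov's inequality now gives, for all $x,y,w$,
\begin{equation}\label{eq:tails}
\Prob\big(|h_w(x)|>\sqrt{N/\ell}\,\big)\le n^{-10},\qquad\Prob\big(|\Gamma(x,y)-V(x,y)|>N/\ell\big)\le n^{-10}.
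\end{equation}

Let $\cX$ be the set of $x$ with $\max_w|h_w(x)|\le\sqrt{N/\ell}$ and $\Gamma(x,x)\le(C_2+1)N$. By \eqref{eq:V} and \eqref{eq:tails}, $\E|\cX^c|\le n^{-8}$, and the expected measure of the set of pairs with $\Gamma(x,y)>2N/\ell$ is at most $C\ell^2/K+n^{-10}\le C\ell^22^{-\ell}$. On $\cX^2$ we have $\Gamma\le(C_2+1)N$ by Cauchy--Schwarz. The expected double integral is therefore at most
\[
e^{2\delta^2}+C\ell^22^{-\ell}e^{(C_2+1)\delta^2\ell}.
\]
This is at most $9$ if $(C_2+1)\delta^2\le1/2$ and $\ell$ is large.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
Condition on both trajectories, and write $\E_\epsilon$ for the average over the signs. The Riesz product
\[
\rho(x)=\ind_\cX(x)\prod_w\big(1+\eta\epsilon_wh_w(x)\big)
\]
is nonnegative. With $A_\cX=\sum_w\int_\cX g_wh_w$, it satisfies $\E_\epsilon\int G\rho=\eta A_\cX$ and
\[
\E_\epsilon\Big(\int\rho\Big)^2=\iint_{\cX^2}\prod_w\big(1+\eta^2h_w(x)h_w(y)\big)\,dx\,dy\le Q:=\iint_{\cX^2}e^{\eta^2\Gamma}.
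\]
By Cauchy--Schwarz and \eqref{eq:kahane},
\begin{equation}\label{eq:riesz}
\eta A_\cX\le\E_\epsilon\Big[\sup|G|\int\rho\Big]\le\sqrt{2Q}\;\E_\epsilon\sup|G|.
\end{equation}

Since $|g_w|\le4\tau$ and $|h_w|\le C\sqrt{\tau K}$, Lemma~\ref{lem:orth} gives $\E|A-A_\cX|\le CN\sigma\cdot\tau2^\ell n^{-8}\le CN\sigma n^{-6}$. For a large constant $Q_0$, \eqref{eq:A} and $\E Q\le9$ then give
\[
\E\big[A_\cX\ind\{Q\le Q_0\}\big]\ge N\sigma\Big(\frac1{128}-C\sqrt{9/Q_0}-Cn^{-6}\Big)\ge\frac{N\sigma}{256}.
\]
Integrate \eqref{eq:riesz} over the event $\{Q\le Q_0\}$. Using \eqref{eq:G} and $N\tau\ge n/4$, we obtain
\[
\E\Disc(Z^n)\ge c\eta N\sigma\ge c\,2^{-\ell}\sqrt{\ell nK}\ge c\,\ell^{d-1/2}\sqrt{n/K}.
\]
By \eqref{eq:param}, the right side is at least $c(\log M)^{d-1/2}\sqrt{nJ/M}\ge c\,\Phi(n,M)$. \qed

\section{Many choices}\label{sec:k}

\subsection{Proof of the lower bound in Theorem~\ref{thm:k}}
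A choice among $k$ points removes at most $\ln k$ of entropy, and this must be shared among the $d$ coordinates. Put $\tau=M+1$ and $q=\lceil4\tau k^{1/d}\rceil$. We may assume $q\le n$, since $\Disc\ge1$. Apply Lemma~\ref{lem:resample} to $N=\lfloor n/\tau\rfloor$ disjoint windows of length $\tau$. Cut each axis into $q$ equal intervals, and let $Y^i_w\in\mathbb Z^q$ count how often the $i$th coordinate falls in each interval during $w$.

Fix $w=(a,a+\tau]$, and record the sequence of cells of the $q\times\dots\times q$ grid visited in $w$. Given $S_a$, each sequence has probability at most $(kq^{-d})^\tau$, by (P2). Its entropy given both end states is therefore at least $\tau\ln(q^d/k)-M\ln2$. The vectors $Y^1_w,\dots,Y^d_w$ determine the sequence up to $(\tau!)^d$ possibilities. Hence
\[
\sum_i\Ent(Y^i_w\mid S_a,S_{a+\tau})\ge d\tau\ln\frac{q}{\tau k^{1/d}}-M\ln2\ge(2d\tau-M)\ln2.
\]

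Let $U^i_w$ be $Y^i_w$ minus its primed copy, and write $|\cdot|_1,|\cdot|_2$ for the $\ell^1$ and $\ell^2$ norms on $\mathbb R^q$. By conditional independence, $\Ent(Y^i_w\mid S_a,S_{a+\tau})\le\Ent(U^i_w)$. An integer vector of $\ell^1$ norm $s$ is a sum of $s$ signed unit vectors, so the weights $\frac12(4q)^{-|u|_1}$ sum to at most $1$ over $u\in\mathbb Z^q$. This gives $\Ent(U^i_w)\le\ln2+\ln(4q)\,\E|U^i_w|_1$. Since $2d\tau-M-d\ge\tau$, we get $\sum_i\E|U^i_w|_1\ge\tau/\log(4q)$.

So there is an $i$ for which $L=\sum_w|U^i_w|_1$ has $\E L\ge cn/\log n$. Note that $L\le2n$, and that $\sum_w|U^i_w|_2^2\ge L$ by integrality. The entries of $U^i_w$ are values of $\mu_w$ on boxes. By \eqref{eq:sym} and \eqref{eq:kahane},
\[
2\,\E\Disc(Z^n)\ge\frac1{\sqrt q}\,\E\Big|\sum_w\epsilon_wU^i_w\Big|_2\ge\frac{\E\sqrt L}{\sqrt{2q}}\ge\frac{\E L}{2\sqrt{qn}}\ge\frac c{\log n}\sqrt{\frac nq}.
\]
As $q\le CMk^{1/d}$, the bound follows. \qed

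\subsection{Proof of the upper bound in Theorem~\ref{thm:k}}
Let $p=\lceil\log n\rceil+1$. Use Proposition~\ref{prop:upper} with $\beta=1$ and the largest $\ell\le p$ for which \eqref{eq:bits} is at most $M$, or with $\ell=0$ if there is none. On $u\le n$ points, this strategy has a mean-zero discrepancy function, and
\begin{equation}\label{eq:local}
\|\Disc(Z^u)\|_p\le C\log^Cn\,\big(1+\sqrt{u/M}\big).
\end{equation}

Put $b=\max\{1,\lfloor(k/(10\log n))^{1/d}\rfloor\}$. For $s\le b$, an \emph{$(s,u)$-round} visits the $s^d$ cubes of side $1/s$ in turn and places $u$ points in each. In each cube it runs a fresh, rescaled copy of the strategy above, feeding it the first two of the $k$ offered points that lie in the cube. The probability that there are fewer than two at a given step is at most $n^{-3}$. So at a cost of at most $1$ in expected discrepancy, we may analyse the ideal process in which two uniform points of the cube are always available.

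Write $n=b^du+v$ with $0\le v<b^d$, and $v=\sum_jv_j2^{jd}$ with $0\le v_j<2^d$. Perform a $(b,u)$-round, and then a $(2^j,v_j)$-round for each $j$ with $v_j\ne0$. There are $O(\log n)$ rounds. The schedule depends only on the time, so it needs no memory.

In an $(s,u')$-round, the only cubes that contribute to $D(x)$ are those cut by the boundary of $[0,x)$, and there are at most $ds^{d-1}$ of them. Their contributions are independent and have mean zero. By \eqref{eq:burk} and \eqref{eq:local}, summed over the rounds,
\[
\|D(x)\|_p\le C\log^Cn\cdot b^{(d-1)/2}\Big(1+\sqrt{\frac n{b^dM}}\Big)\le C\log^Cn\,\sqrt{\frac n{bM}},
\]
where the last step uses $b^dM\le kM\le n$. The grid in \eqref{eq:grid} has at most $C^p$ points, so the same bound holds for $\E\Disc(Z^n)$. Finally, $b\ge c(k/\log n)^{1/d}$. \qed

\begin{thebibliography}{99}
\bibitem{AGL} N. Alon, O. Gurel-Gurevich and E. Lubetzky, Choice-memory tradeoff in allocations, \emph{Ann. Appl. Probab.} 20 (2010).
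\bibitem{ALS} R. Alweiss, Y. P. Liu and M. Sawhney, Discrepancy minimization via a self-balancing walk, \emph{STOC} 2021.
\bibitem{BJSS} N. Bansal, H. Jiang, S. Singla and M. Sinha, Online vector balancing and geometric discrepancy, arXiv:1912.03350.
\bibitem{BM} I. Benjamini and Y. Makarychev, Balanced allocation: memory performance tradeoffs, \emph{Ann. Appl. Probab.} 22 (2012).
\bibitem{BGW} M. Braverman, S. Garg and D. P. Woodruff, The coin problem with applications to data streams, \emph{FOCS} 2020.
\bibitem{DFGR} R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich and A. Ramdas, The power of online thinning in reducing discrepancy, \emph{Probab. Theory Related Fields} 174 (2019); arXiv:1608.02895.
\bibitem{EJJ} E. Ezeunala, A. V. Jha and H. Jiang, Quasi-Monte Carlo beyond Hardy--Krause II: $(1+\eps)n$ samples suffice, arXiv:2609.10921.
\bibitem{Halasz} G. Hal\'asz, On Roth's method in the theory of irregularities of point distributions, in \emph{Recent Progress in Analytic Number Theory}, vol.~2, Academic Press, 1981.
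\bibitem{KL} T. K\"uhn and W. Linde, Optimal series representation of fractional Brownian sheets, \emph{Bernoulli} 8 (2002).
\bibitem{KRR} J. Kulkarni, V. Reis and T. Rothvoss, Optimal online discrepancy minimization, arXiv:2308.01406.
\bibitem{Lei} Y. Lei, Tusn\'ady's problem and online two-sample thinning, arXiv:2611.08455.
\bibitem{SV} G. Smirnov and R. Vershynin, Thinning to improve two-sample discrepancy, arXiv:2506.20932.
\bibitem{Wei} Z. Wei, Tight bounds for Tusn\'ady's problem in the plane, arXiv:2610.08130.
\bibitem{Wengiel} N. Wengiel, Resolving Tusn\'ady's problem, arXiv:2611.06998.
\end{thebibliography}

\end{document}
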